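\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,amsthm,amsmath}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OO}{\mathcal O}
\newcommand{\A}{\mathbb A}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\D}{\mathbb D}
\newcommand{\Dc}{\check{\mathbb D}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Gspin}{\operatorname{GSpin}}
\newcommand{\Gal}{\operatorname{Gal}}
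\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\covol}{\operatorname{covol}}

\begin{document}

\title[A converse to complex multiplication]{A converse to complex multiplication on orthogonal Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize modular functions by their CM values. Suppose that a meromorphic function on the symmetric domain of $\mathrm O(n,2)$ takes its CM values in the class fields prescribed by complex multiplication. Suppose also that, at the small CM points of discriminant $\Delta$ in one open set, these values have height $O(\Delta^\theta)$ with $\theta<1/n$. We prove that it is a rational function of the coordinates and of modular functions. No transformation law, differential equation or reciprocity law is assumed. On the upper half plane the exponent $1$ is optimal. As an application, no periodic class invariant, modular or not, improves on the height of the Weber invariants by more than a factor $1.41$.
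\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Kronecker's Jugendtraum asked for analytic functions whose special values generate class fields. For imaginary quadratic fields the first answer is the following classical theorem. Throughout, $h$ is the absolute logarithmic Weil height. For the height bound, which comes from Siegel's theorem on class numbers, see \cite[Lemma 4.3]{HP}.

\begin{theorem}\label{classical}
Let $\tau\in\HH$ be a CM point of discriminant $d$. Then $\Q(\tau,j(\tau))$ is the ring class field of discriminant $d$, and $h(j(\tau))\ll_\varepsilon |d|^\varepsilon$ for every $\varepsilon>0$.
\end{theorem}

Weber found functions which generate the same fields by much smaller numbers. For $d=-23$, the $j$-invariant and a suitably normalized Weber function $\mathfrak f$ give the polynomials
$$
x^3+3491750x^2-5151296875x+12771880859375\qquad\hbox{and}\qquad x^3-x-1 .
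$$
Asymptotically $\mathfrak f$ divides the height by $72$. The differences of these numbers have remarkable factorizations. They were found by Gross and Zagier for $j$ \cite{GZ}. For the Weber functions they were conjectured by Yui and Zagier \cite{YZ}, and proved by Yang and Yin \cite{YY} and by Li and Yang \cite{LY}, using CM points on Shimura varieties of orthogonal type.

All this work starts from a modular function. One may ask whether other analytic functions could play the same role. We show that there are none, apart from the coordinates, unless the values are allowed to be very large.

Let $V$ be a rational quadratic space of signature $(n,2)$, $n\ge1$, and let $L\subset V$ be an even lattice. Let $\D$ be the domain of negative $2$-planes in $V_\R$, viewed as an open subset of the quadric $\Dc\subset\mathbb P(V_\C)$. Let
$$
\pi:\D\longrightarrow X=\Gamma\backslash\D
$$
be the connected Shimura variety of level $N\ge3$ (Section \ref{setup}), with its canonical model over a number field $k\subset\C$. This includes modular curves, Shimura curves over $\Q$, Hilbert modular surfaces and Siegel threefolds. For a CM point $z\in\D$ put $k_z=k(\pi(z))$. This field is described by Shimura's reciprocity law. A CM point is \emph{small} if the plane $z$ is defined over $\Q$. Its discriminant $\Delta(z)$ is then the Gram determinant of $z\cap L$.

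\begin{theorem}\label{main}
For a meromorphic function $\Psi$ on $\D$, the following are equivalent.
\begin{enumerate}
\item There is a rational function $\Phi\in k(\Dc\times X)$ with $\Psi(z)=\Phi(z,\pi(z))$.
\item There is a proper Zariski closed subset $Z\subset\Dc\times X$ over $k$ such that:
\begin{enumerate}
\item at every CM point $z$ with $(z,\pi(z))\notin Z$, the function $\Psi$ is holomorphic and $\Psi(z)\in k_z$;
\item for some $\theta<1/n$ and some nonempty open set $U\subset\D$, one has
$$h(\Psi(z))\ll\Delta(z)^\theta$$
for the small CM points $z\in U$ with $(z,\pi(z))\notin Z$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Condition (2) concerns one value at a time. It does not ask that the values at conjugate CM points be conjugate, and it says nothing about the growth of $\Psi$. For Fourier series the coordinates drop out, and we get a criterion for modularity.

\begin{corollary}\label{fourier}
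Suppose that $\Psi$ satisfies (2) and is invariant under a full rational lattice of translations in the tube domain attached to an isotropic line of $V$. Then $\Psi$ is a modular function for $\Gamma$, defined over $k$.
\end{corollary}

A class invariant takes values in ring class fields only under a congruence condition. Fix $r\ge1$ and a primitive triple $(a_0,b_0,c_0)$. Let $\mathcal C$ be the set of CM points $\tau\in\HH$ whose primitive equation $a\tau^2+b\tau+c=0$ satisfies $(a:b:c)=(a_0:b_0:c_0)$ in $\mathbb P^2(\Z/r)$. We call a meromorphic function $\Psi$ on $\HH$ a \emph{class invariant} for $\mathcal C$ if, for some number field $k$, one has $\Psi(\tau)\in k(\tau,j(\tau))$ at every $\tau\in\mathcal C$ which is not a pole. The function $\mathfrak f$ is an example, with $k=\Q(\zeta_{48})$ and suitable $\mathcal C$.

\begin{theorem}\label{classinv}
\begin{enumerate}
\item Let $\Psi$ be a class invariant for $\mathcal C$. Suppose that $h(\Psi(\tau))\ll|d|^\theta$ on $\mathcal C\cap U$, for some $\theta<1$ and some nonempty open set $U$. Then $\Psi$ is a rational function over $\Qb$ of $\tau$ and of functions in $\Qb(Y(M))$, for some $M$.
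\item The exponent is optimal. There are uncountably many entire functions $\Psi$ such that $\Psi(\tau)\in\Q(\tau,j(\tau))$ for all CM points $\tau$, and $h(\Psi(\tau))\ll_\varepsilon|d|^{1+\varepsilon}$ on every compact subset of $\HH$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{weber}
Let $\Psi$ be a nonconstant class invariant for $\mathcal C$ with an integer period. Then, for $\tau\in\mathcal C$ in any relatively compact disc without poles,
$$
\limsup_{|d|\to\infty}\frac{h(\Psi(\tau))}{h(j(\tau))}\ \ge\ \frac{325}{32768}\ >\ \frac1{1.41\cdot72}.
$$
\end{corollary}

For modular functions, the bound in Corollary \ref{weber} is due to Br\"oker and Stevenhagen \cite{BS}, and rests on \cite{Abr} and \cite{Kim}. For genus zero covers see also \cite{EK}. Theorem \ref{main} belongs to the line of P\'olya's theorem on integer valued entire functions \cite{Pol}, and the auxiliary function in its proof comes from Schneider's method (compare \cite{Wal}). Bombieri's theorem \cite{Bom} treats functions of finite order which satisfy differential equations and have values in a fixed number field. Here there are no such equations, and the fields $k_z$ have degree about $\Delta^{1/2}$. We also use Shimura's algebraicity theorem for derivatives at CM points \cite{Shi}, in a form close to that of Gao, Ullmo and Yafaev \cite{GUY}. The idea of proving Hilbert irreducibility on a special set of points by reduction modulo a prime is taken from Corvaja \cite{Cor} and Zannier \cite{Zan}. The construction in Theorem \ref{classinv}(2) is a quantitative form of St\"ackel's \cite{Sta}. We do not know whether the exponent $1/n$ is optimal when $n\ge2$.

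The proof has three steps. First, we show that a nonzero holomorphic function cannot vanish at all small CM points up to a certain discriminant. The exponent obtained is just strong enough to bound by $\dim\SO(V)-1$ the number of algebraically independent functions with class field values of small height at these points. The coordinates and the modular functions supply only $2n$ such functions. The ratios of the first derivatives of modular functions supply exactly the missing $n(n-1)/2$. Hence $\Psi$ is algebraic over the field generated by all of them.

The second step removes the derivatives. It uses the big CM points, in the sense of \cite{BKY} and \cite{YY}, of the subspaces of signature $(2,2)$. At these points the ratios of derivatives involve one transcendental number, while the value of $\Psi$ is algebraic. The third step passes from algebraic to rational, by a Hilbert irreducibility theorem for CM points which we prove with canonical lifts.

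Section \ref{cm} contains the facts about CM points that we need. The zero estimate is proved in Section \ref{zero}, and the first two steps are completed in Section \ref{alg}. Section \ref{hilbert} gives the third step. Class invariants are treated in Section \ref{ci}.

\section{Shimura varieties of orthogonal type and their CM points}\label{cm}

\subsection{The Kuga--Satake family}\label{setup}
Let $G=\SO(V)$ and $H=\Gspin(V)$. Fix a symplectic $\Q$-space which is a module over the even Clifford algebra $C^+(V)$, and which embeds the Shimura datum of $H$ in a Siegel datum. The Kuga--Satake construction gives one (see \cite{MP}). Fix in it a self-dual lattice $\Lambda$, of rank $2g$. The level $N$ subgroup of $H(\A_f)$ consists of the elements which preserve $\hat\Lambda$ and act trivially on $\Lambda/N\Lambda$. We let $X=\Gamma\backslash\D$ be the identity component of the Shimura variety of this level, and $k$ any number field over which it is defined. The modular curve $Y(N)$ is the case $H=\GL_2$, $\Lambda=\Z^2$.

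There is a finite unramified map $X\to\mathcal A_{g,N}$ to the Siegel modular variety. It sends $\pi(z)$ to
$$
A_z=\Lambda_\R/\Lambda=\C^g/(\Z^g+\tau(z)\Z^g).
$$
The complex structure on $\Lambda_\R$ is a real multiple of $w_1w_2-w_2w_1$, where $w_1,w_2$ is a basis of $z$. The map $z\mapsto\tau(z)$ extends to an embedding of $\Dc$ in the Lagrangian Grassmannian, defined over $\Q$. The point $z$ is a CM point if and only if $A_z$ has complex multiplication.

By Borel's density theorem, the image of $\Gamma$ is Zariski dense in $G$. So every $\Gamma$-orbit is Zariski dense in $\Dc$, and the graph of $\pi$ is Zariski dense in $\Dc\times X$. We may therefore view $\Qb(\Dc\times X)$ as a field of meromorphic functions on $\D$.

\begin{lemma}\label{coord}
A CM point $z\in\Dc(\Qb)$ is rational over $k_z$.
\end{lemma}
\begin{proof}
The Hodge filtration of $A_z$ is a sum of eigenspaces of the center of $\End^0(A_z)$ acting on $\Lambda\otimes\Qb$. It is determined by the set of characters of the center which occur in the Lie algebra of $A_z$. Since $N\ge3$, all endomorphisms of $A_z$ are defined over $k_z$ \cite{Sil}. So this set is stable under $\Gal(\Qb/k_z)$.
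\end{proof}

\subsection{Degrees and heights at small CM points}
Choose Siegel cusp forms $f_0,\dots,f_s$ of level one and common weight $w$, defined over $\Z$, which embed the coarse moduli space $\mathcal A_g$ in $\mathbb P^s$ over $\Q$. We may assume that $f_0$ does not vanish identically on $X$. Put
$$
W_{ij}=f_i\,df_j-f_j\,df_i=\sum_{a\le b}W_{ij,ab}\,d\tau_{ab}.
$$
Let $[f](z)$ and $[W](z)$ be the points of projective spaces with coordinates $f_i(\tau(z))$ and $W_{ij,ab}(\tau(z))$. We consider $[W](z)$ only where it is defined.

\begin{proposition}\label{estimates}
Let $z$ run through the small CM points in a compact subset of $\D$, and write $\Delta=\Delta(z)$. The points $z$, $[f](z)$ and $[W](z)$ are defined over an extension of $k_z$ of absolute degree $\ll_\varepsilon\Delta^{1/2+\varepsilon}$, and they have height $\ll_\varepsilon\Delta^\varepsilon$.
\end{proposition}
\begin{proof}
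Let $w_1,w_2$ be a reduced basis of $z\cap L$. By compactness its coordinates are $O(\Delta^{1/2})$, so $h(z)\ll\log\Delta$. The element $\eta=w_1w_2-w_2w_1$ satisfies $\eta^2=-\Delta$. Choose an integer $c\ge1$ with $c\,C^+(L)\Lambda\subset\Lambda$, and put
$$
K=\Q(\eta),\qquad\OO=\Z[cN\eta],\qquad E=\C/\OO .
$$
The torus attached to $z$ is $K^\times$. The elements of $\hat\OO^\times$ which act trivially on $\Lambda/N\Lambda$ form a subgroup of index at most $N$. By the reciprocity law, $k_z$ lies in the compositum of $k$ with the class field of this subgroup. That class field contains $K(j(E))$. Its degree is at most a constant times the class number of $\OO$, which is $\ll_\varepsilon\Delta^{1/2+\varepsilon}$.

The order $\OO$ preserves $\Lambda$ and acts on $\C^g$ by scalars. So the identity of $\C^g$ induces an isogeny
$$
\psi:E^g\longrightarrow A_z .
$$
By \cite{Sil}, it is defined over an extension of bounded degree of the compositum above. Let $\psi^\dagger$ be its adjoint for the principal polarizations. Then $\psi^\dagger\psi=cN\sqrt\Delta\,(\operatorname{Im}\tau(z))^{-1}$ has trace $O(\Delta^{1/2})$. The trace of an endomorphism on homology is unchanged by Galois conjugation. Hence $\psi^*$ has operator norm $O(\Delta^{1/4})$ on invariant differentials, for the Hodge metrics, at \emph{every} archimedean place.

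Let $\omega$ be the Hodge bundle. By the Kodaira--Spencer isomorphism \cite{FC}, a fixed integer multiple of $W_{ij}$ is a section of $(\det\omega)^{2w}\otimes\Sym^2\omega$ over the moduli stack over $\Z$. It is a cusp form, so its Hodge norm is bounded on $\mathcal A_g(\C)$. Evaluate these sections at $A_z$ and pull them back by $\psi$. The components are elements of the line $\omega_E^{2wg+2}$. Since $\psi$ is the identity on $\C^g$, they are projective coordinates of $[W](z)$. This proves the assertion on the field of definition.

Now pass to a field over which $E$ has good reduction everywhere. The components are integral sections of $\omega_E^{2wg+2}$, of norm $\Delta^{O(1)}$ at all archimedean places. Therefore
$$
h([W](z))\le(2wg+2)\,h_{\rm Fal}(E)+O(\log\Delta).
$$
Finally $h_{\rm Fal}(E)\ll1+h(j(E))\ll_\varepsilon\Delta^\varepsilon$ by Theorem \ref{classical}. The same argument applies to $[f](z)$.
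\end{proof}

\subsection{The differential of $\pi$ at a CM point}
The tangent space $T_z=T_z\Dc$ is the tensor product of a line with $z^\perp_\C$, where $z^\perp\subset V_\R$ is positive definite of dimension $n$. The stabilizer of $z$ in $G(\C)$ acts on $T_z$ through the group $\C^\times\cdot\SO(z^\perp_\C)$. At a CM point, both $T_z$ and $T_{\pi(z)}X$ are defined over $\Qb$.

Suppose $n\ge2$, and let $V_4\subset V$ be a rational subspace of signature $(2,2)$. Then $C^+(V_4)$ is a totally indefinite quaternion algebra over a real quadratic \'etale algebra $F$. It contains CM quadratic extensions of $F$ which are not of the form $F\otimes_\Q K$. Their fixed points are CM points $z\subset V_{4,\R}$ which are not small. These are the big CM points of $V_4$. For such a point, let $P=z^\perp\cap V_{4,\R}$. Let $\rho_P(u)$ be the operator on $T_z$ which rotates $P_\C$ with eigenvalues $u^{\pm1}$ and is trivial on $V_4^\perp$. The homomorphism $\rho_P$ is defined over $\Qb$.

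\begin{proposition}\label{differential}
\begin{enumerate}
\item If $z$ is a small CM point, then $d\pi_z$ is a scalar multiple of a map defined over $\Qb$.
\item If $z$ is a big CM point of $V_4$, then $d\pi_z$ is a scalar multiple of $\alpha\circ\rho_P(u_0)$, where $\alpha$ is defined over $\Qb$ and $u_0$ is transcendental.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $S$ be the Mumford--Tate torus of $A=A_z$. The space $H^{1,0}(A)$ has two $\Qb$-structures which are stable under $\End(A)$. One consists of the differentials with algebraic periods, and the other of the differentials defined over $\Qb$. Each eigenspace of $S$ is a simple $\End(A)\otimes\C$-module. By Schur's lemma, on the eigenspace of a character $\chi$ the second structure is the first multiplied by a number $\Omega_\chi$.

The cotangent space $T_z^*$ is a quotient of $\Sym^2H^{1,0}(A)$, equivariantly for $S$ up to a character. The first structure induces the $\Qb$-structure coming from $\Dc$. The second induces the one coming from $X$, up to a scalar. If $z$ is small, there is only one character $\chi$. This proves (1).

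In case (2), $S\subset\Gspin(V_4)$ and $C^+(V_4)\otimes\C=M_2(\C)\times M_2(\C)$. So $S$ has at most two characters on $H^{1,0}(A)$. It rotates $P$ nontrivially, since otherwise $P$ would be rational and $z$ would be small. Hence there are exactly two characters, $\chi_1$ and $\chi_2$.

We use a consequence of W\"ustholz's theorem proved in \cite{SW}. If the $A_i$ are the pairwise non-isogenous simple factors of $A$, then the periods of the first kind of $A$ span a $\Qb$-space of dimension $\sum_i2(\dim A_i)^2/\dim_\Q\End^0(A_i)$. In the CM case this is $\sum_i\dim A_i$, the number of characters of $S$ on $H^{1,0}(A)$. So $u=\Omega_{\chi_1}/\Omega_{\chi_2}$ is transcendental.

Choose $t\in S(\C)$ with $\chi_1(t)/\chi_2(t)=u$. Up to a scalar, $t$ carries one $\Qb$-structure of $T_z^*$ to the other. Moreover $t$ acts on $T_z$ as a scalar times a rotation of $P_\C$. The two eigenlines of this rotation carry different characters of $S$, so the ratio of its two eigenvalues is $u^{\pm1}$ or $u^{\pm2}$. This proves (2).
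\end{proof}

\section{A zero estimate at small CM points}\label{zero}

Fix a holomorphic chart whose polydiscs $U_r$, of radius $r\le4$, are relatively compact in $\D$. Fix also a Euclidean norm on $V_\R$. In this section constants may depend on these choices and on $L$, and $C$ denotes a constant which may change from line to line.

\begin{proposition}\label{zeroest}
Let $\varepsilon>0$, and let $T$ be sufficiently large. Let $\Phi$ be holomorphic on $U_4$ with $|\Phi|\le1$, and suppose $|\Phi(p)|\ge e^{-T}$ for some $p\in\overline U_1$. Then there is a small CM point $z\in U_2$ with
$$
\Phi(z)\ne0,\qquad\Delta(z)\le T^{\frac{2n}{n+2}+\varepsilon}.
$$
\end{proposition}

We reach $z$ by cutting with $n$ rational hyperplanes, one at a time. Each cut uses the following lemma in one variable.

\begin{lemma}\label{onevar}
Let $T,B\ge2$, and let $\phi$ be holomorphic near the closed unit disc, with $|\phi|\le1$ and $|\phi(0)|\ge e^{-T}$. Suppose we are given $J=\lceil T\rceil+1$ points $s_j$ with $|s_j|\le1/4$, at mutual distances at least $B^{-C}$. Then $|\phi(s_j)|\ge e^{-C'T\log B}$ for some $j$, where $C'$ depends only on $C$.
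\end{lemma}
\begin{proof}
By Hermite's integral formula, the Lagrange interpolation polynomial of $\phi$ at the $s_j$ differs from $\phi$ at $0$ by at most $3^{-J}\le e^{-T}/3$. Its value at $0$ is at most $JB^{CJ}\max_j|\phi(s_j)|$ in absolute value.
\end{proof}

\begin{proof}[Proof of Proposition \ref{zeroest}]
Put $B=T^{(1+\varepsilon/4)/(n+2)}$. Choose $r_0>0$ so that all points within invariant distance $nr_0$ of $\overline U_1$ lie in $U_2$. For $0\le i\le n$ we construct a rational subspace $V_i\subset V$ of codimension $i$, and a negative plane $p_i\subset V_{i,\R}$, such that
\begin{equation}\label{induct}
\operatorname{dist}(p_i,p)\le ir_0,\qquad\covol(L\cap V_i)\asymp B^i,\qquad|\Phi(p_i)|\ge e^{-T(C\log B)^i}.
\end{equation}
Then $z=p_n=V_{n,\R}$ is a small CM point with $\Delta(z)\ll B^{2n}$, and the proposition follows.

Start with $V_0=V$ and $p_0=p$. Suppose that $V_i$ and $p_i$ are given, with $i<n$. Write $L_i=L\cap V_i$, and let $L_i^*$ be its lattice of integral linear forms. For a primitive $\ell\in L_i^*$ one has
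\begin{equation}\label{covol}
\covol(L_i\cap\ker\ell)=\|\ell\|\covol(L_i).
\end{equation}

\emph{Counting hyperplanes.} The lattice $L_i^*$ is the image of $L^*$, so it is generated by forms of bounded norm. It has rank $n+2-i\ge3$ and covolume $\asymp B^{-i}$. Take a reduced basis, with norms $\beta_j\ll1$. A ball of radius $\asymp B$ at distance $O(B)$ from the origin contains a coordinate box with sides $\asymp B/\beta_j$, on which the coordinates are $O(B/\beta_j)$. By M\"obius inversion, the last two coordinates are coprime for a positive proportion of the lattice points of this box. So such a ball contains $\asymp B^{n+2}$ primitive forms.

\emph{Choosing a disc.} Let $e_1,e_2$ be an orthogonal basis of $p_i$ with $(e_j,e_j)=-1$, and let $C_0$ be a large constant. Consider the pairs of non-proportional primitive forms $\ell,\ell'\in L_i^*$ of norm at most $C_0B$, with $|\ell(e_1)|\ge1$. For each pair put
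$$
\mu=\ell(e_1)\ell'-\ell'(e_1)\ell .
$$
By \eqref{covol}, $L_i\cap\ker\ell$ has a basis of vectors of norm $O(B^n)$. The form $\ell'$ takes a nonzero integer value on one of them. Hence $\|\mu\|\gg B^{-n}$. Also $\mu(e_1)=0$.

Let $e_3$ be a random vector of $p_i^\perp\cap V_{i,\R}$ with $(e_3,e_3)=1$. The probability that $\max(|\mu(e_2)|,|\mu(e_3)|)\le\lambda\|\mu\|$ is $O(\lambda)$. There are $O(B^{2n+4})$ pairs. So we can fix $e_3$ such that
\begin{equation}\label{sep}
\max(|\mu(e_2)|,|\mu(e_3)|)\ge B^{-C}\quad\hbox{for all these pairs.}
\end{equation}
Let $\Pi$ be the real span of $e_1,e_2,e_3$. The negative planes in $\Pi$ form a totally geodesic holomorphic disc with center $p_i$. In the Klein model of this disc, the plane $\Pi\cap\ker\ell$ has coordinates
$$
\kappa(\ell)=\left(\frac{\ell(e_1)}{\ell(e_3)},\frac{\ell(e_2)}{\ell(e_3)}\right),
$$
provided $|\kappa(\ell)|<1$. Identify the subdisc of invariant radius $r_0$ holomorphically with the unit disc $|s|\le1$, so that $p_i$ corresponds to $0$. The change of coordinates from $\kappa$ to $s$ is a fixed diffeomorphism, up to rotation. Fix $0<\delta<1$ such that $|\kappa|\le5\delta$ implies $|s|\le1/4$.

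\emph{Cutting.} Consider the primitive forms in a ball of radius $\delta'B$ around the form $B(\,\cdot\,,e_3-\delta e_1)$. If $\delta'$ is small enough, they have norm $\asymp B$ and at most $C_0B$, and they satisfy
$$
\ell(e_3)\ge B/2,\qquad\delta B/2\le\ell(e_1)\le2\delta B,\qquad|\ell(e_2)|\le\delta B .
$$
There are $\gg B^{n+2}$ of them, no two are proportional, and all have $|\kappa(\ell)|\le5\delta$. For two of them, the restriction of $\mu$ to $\Pi$ is $O(B^2|\kappa(\ell)-\kappa(\ell')|)$. By \eqref{sep}, the corresponding points of the disc are at mutual distances at least $B^{-C}$.

The number of these points exceeds $T(C\log B)^i+2$ when $T$ is large. Lemma \ref{onevar} therefore gives one of them, $p_{i+1}=\Pi\cap\ker\ell$, which satisfies the last inequality of \eqref{induct}. Put $V_{i+1}=\ker\ell$. The middle condition follows from \eqref{covol}.
\end{proof}

\begin{remark}\label{zeroclass}
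For $\D=\HH$ there is a single step, and we may take for $\ell$ the primitive integral binary quadratic forms. A fixed primitive residue class modulo $r$ contains a positive proportion of those in the ball. So in this case the point can be chosen in $\mathcal C$.
\end{remark}

\section{Algebraicity}\label{alg}

\subsection{A criterion for algebraic dependence}
Put
$$
m=\dim G-1=2n+\frac{n(n-1)}2,\qquad\hbox{so that}\qquad\frac{m+1}{n+1}=\frac{n+2}2 .
$$

\begin{proposition}\label{criterion}
Let $\phi_1,\dots,\phi_m,\Psi$ be holomorphic on a nonempty open set $U\subset\D$, and let $0\le\theta<1/n$. Suppose that at each small CM point $z\in U$ their values lie in one number field of degree $\ll_\varepsilon\Delta(z)^{1/2+\varepsilon}$, and that
$$
h(\phi_i(z))\ll_\varepsilon\Delta(z)^\varepsilon,\qquad h(\Psi(z))\ll\Delta(z)^\theta .
$$
Then $\phi_1,\dots,\phi_m,\Psi$ are algebraically dependent over $\Q$ on a nonempty open subset of $U$.
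\end{proposition}
\begin{proof}
Choose a chart with $\overline U_4\subset U$. Let $R$ be a large integer, and put $\sigma=(1-n\theta)/2$. Consider the polynomials with integer coefficients in $[0,e^R]$, of degree less than $R$ in each of the first $m$ variables and at most $R^\sigma$ in the last. There are at least $\exp(R^{m+1+\sigma})$ of them. Substituting $\phi_1,\dots,\phi_m,\Psi$ gives functions bounded by $e^{CR}$ on $U_4$.

Let $T_0\ge R$. By Cauchy's inequalities, two such functions differ by at most $e^{-T_0}$ on $U_2$ as soon as their Taylor coefficients of degree at most $C_1T_0$ agree to within $e^{-C_2T_0}$. These coefficients can be sorted into $\exp(O(T_0^{n+1}))$ boxes. By the pigeonhole principle there is a nonzero polynomial $Q$, of the same degrees and with integer coefficients of size at most $e^R$, such that $\Phi=Q(\phi_1,\dots,\phi_m,\Psi)$ satisfies
$$
\sup_{U_2}|\Phi|\le e^{-T_0},\qquad T_0\asymp R^{\frac{n+2}2+\frac\sigma{n+1}} .
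$$

Suppose that $\Phi\not\equiv0$ on $U_4$, and define $T\ge T_0$ by $\sup_{U_2}|\Phi|=e^{-T}$. The three circles theorem gives $\sup_{U_1}|\Phi|\ge e^{-2T-CR}$. Apply Proposition \ref{zeroest} to $e^{-CR}\Phi$. We get a small CM point $z\in U_2$ with $\Phi(z)\neq0$ and $\Delta=\Delta(z)\ll T^{2n/(n+2)+\varepsilon}$. Liouville's inequality gives
$$
T\le-\log|\Phi(z)|\le[\Q(\Phi(z)):\Q]\,h(\Phi(z))\ll\Delta^{1/2+2\varepsilon}(R+R^\sigma\Delta^\theta).
$$
Write $y=T^{2/(n+2)}$. Since $T\ge T_0$, we have $R\ll y^{1-\sigma'}$ for some $\sigma'>0$ depending only on $n$ and $\theta$. Dividing by $T^{n/(n+2)}$ we obtain
$$
y^{1-O(\varepsilon)}\ll y^{1-\sigma'}+y^{\sigma+n\theta}.
$$
As $\sigma+n\theta<1$, this is false when $\varepsilon$ is small and $R$ is large. So $\Phi\equiv0$ on $U_4$.
\end{proof}

\subsection{The field of modular functions and ratios of derivatives}
For the rest of this section, $\Psi$ satisfies condition (2) of Theorem \ref{main}.

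Consider the variety of triples $(z,x,[\alpha])$, where $z\in\Dc$, $x\in X$, and $[\alpha]$ is a nonzero linear map $T_z\to T_xX$ up to scalars. The group $G(\C)$ acts on it through $z$ and $\alpha$. Let $Y$ be the Zariski closure of the image of
$$
\varphi:z\longmapsto(z,\pi(z),[d\pi_z]),\qquad z\in\D .
$$
It is irreducible. It is defined over $\Qb$ by Proposition \ref{differential}(1), since the small CM points are dense in $\D$. It is stable under $\Gamma$, and hence under $G(\C)$. We view $\Qb(Y)$ as a field of meromorphic functions on $\D$.

\begin{lemma}\label{overY}
One has $\dim Y=m$, and $\Psi$ is algebraic over $\Qb(Y)$.
\end{lemma}
\begin{proof}
The variety $Y$ dominates $\Dc\times X$. Its fiber through $\varphi(z)$ contains an orbit of $\SO(z^\perp_\C)$, of dimension $n(n-1)/2$. So $\dim Y\ge m$.

Let $z_1,\dots,z_n$ be a transcendence basis of $\Q(\Dc)$. Consider the functions $z_l$, the functions $f_i/f_0$, and the ratios of the nonzero derivatives $\partial(f_i/f_0)/\partial z_l$. They lie in $\Qb(Y)$. They contain a transcendence basis of this field, because $[f]:X\to\mathbb P^s$ has finite fibers and is generically an immersion. By the chain rule, they are rational functions of $z$, $[f]$ and $[W]$.

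Shrink $U$ so that it is relatively compact, and avoids the preimage of $Z$, the poles of $\Psi$ and the zeros of the denominators of these expressions. By Proposition \ref{estimates}, all these functions then satisfy the conditions imposed on the $\phi_i$ in Proposition \ref{criterion}. That proposition shows first that any $m+1$ of them are dependent, so that $\dim Y=m$. It then shows that $\Psi$ is algebraic over $m$ independent ones.
\end{proof}

\subsection{Removing the derivatives}

\begin{proposition}\label{algebraic}
The function $\Psi$ is algebraic over $k(\Dc\times X)$.
\end{proposition}
\begin{proof}
If $n=1$, then $m=2$ and this is Lemma \ref{overY}. Let $n\ge2$, and let
$$
\Psi^e+a_1\Psi^{e-1}+\dots+a_e=0
$$
be the minimal equation of $\Psi$ over $\Qb(Y)$. Let $\D^\circ$ be the dense open set of those $z$ for which $(z,\pi(z))\notin Z$, $\Psi$ is holomorphic at $z$, and the $a_i$ are regular at $\varphi(z)$.

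Let $z\in\D^\circ$ be a big CM point of a subspace $V_4$, and take $P$, $\alpha$, $u_0$ as in Proposition \ref{differential}(2). The curve
$$
c(u)=(z,\pi(z),[\alpha\circ\rho_P(u)])
$$
lies in $Y$, is defined over $\Qb$, and has $c(u_0)=\varphi(z)$. Since $\Psi(z)$ is algebraic,
$$
\Psi(z)^e+a_1(c(u))\Psi(z)^{e-1}+\dots+a_e(c(u))
$$
is an element of $\Qb(u)$. It vanishes at the transcendental number $u_0$, so it is zero. Differentiating at $u_0$ gives
\begin{equation}\label{deriv}
\sum_{i=1}^e(\xi a_i)(\varphi(z))\,\Psi(z)^{e-i}=0 .
\end{equation}
Here $\xi\in\mathfrak{so}(T_z)$ is an infinitesimal rotation of $P$, acting along the fiber of $Y\to\Dc\times X$.

The pairs $(z,P)$ coming from big CM points are permuted by $G(\Q)\cap G(\R)^+$, which is dense in $G(\R)^+$. So they are dense among all pairs consisting of a point $z\in\D$ and a plane $P\subset z^\perp$. By continuity, \eqref{deriv} holds for all such pairs with $z\in\D^\circ$. The infinitesimal rotations of planes span $\mathfrak{so}(T_z)$. Hence \eqref{deriv} holds for all $\xi\in\mathfrak{so}(T_z)$.

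The spaces $\mathfrak{so}(T_z)$ form a vector bundle on $\Dc$, defined over $\Q$. Each rational section $\xi$ gives a derivation of $\Qb(Y)$ over $\Qb(\Dc\times X)$. By \eqref{deriv} and the minimality of $e$, all these derivations kill the $a_i$. They span a space of dimension $n(n-1)/2$ over $\Qb(Y)$. By Lemma \ref{overY}, this is the transcendence degree of $\Qb(Y)$ over $\Qb(\Dc\times X)$. So the $a_i$ are algebraic over $\Qb(\Dc\times X)$, and so is $\Psi$.
\end{proof}

\section{Hilbert irreducibility at CM points}\label{hilbert}

We use two standard facts. The first is Jordan's theorem: a finite transitive permutation group of degree greater than $1$ contains an element without fixed points. The second is the Chebotarev theorem over finite fields, which follows from the Lang--Weil estimates (see \cite{Ser}). Consider a finite \'etale cover of a smooth geometrically connected variety over $\F_{q_0}$, with geometric monodromy group $\Sigma_0$, and fix a dense open subset. If $f$ is large, every element of the coset $\mathrm{Frob}^f\Sigma_0$ is conjugate to the Frobenius element of an $\F_{q_0^f}$-point of this subset.

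\subsection{Covers of $X$ and covers of $\Dc$}

\begin{lemma}\label{horizontal}
Let $X'\to X^\circ$ be a connected finite \'etale cover over $k$, of degree greater than $1$, of a dense open subset $X^\circ\subset X$. Then there is a CM point $x\in X^\circ(\Qb)$ such that no point of $X'$ above $x$ is rational over $k(x)$.
\end{lemma}
\begin{proof}
Let $\Sigma\supset\Sigma_0$ be the arithmetic and geometric monodromy groups, and choose $\delta\in\Sigma$ without fixed points. Spread everything out over the integers of $k$, with finitely many primes removed. We may assume that the model $\mathcal X$ of $X$ is smooth with geometrically connected fibers, that it is finite and unramified over $\mathcal A_{g,N}$, and that the cover is finite \'etale with geometric monodromy $\Sigma_0$ on each fiber. Choose a prime $\mathfrak p$ of large residue characteristic $p$, whose Frobenius class in $\Sigma/\Sigma_0$ contains the image of $\delta$.

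The space $V_{\Q_p}$ contains a hyperbolic plane. By weak approximation there is a small CM point whose field $K$ splits at $p$. Its reduction is ordinary. So the ordinary locus is open and dense in $\mathcal X_{\mathfrak p}$. Take $q=(\mathrm N\mathfrak p)^f$, with $f$ large and $f\equiv1\pmod{|\Sigma|}$. There is then an ordinary point $\bar x\in\mathcal X^\circ(\F_q)$ with Frobenius element conjugate to $\delta$.

The Serre--Tate canonical lift of $\bar x$ lies on $\mathcal X$. Indeed, by Noot \cite{Noot}, the completion of $\mathcal X$ at $\bar x$ is a torsion translate of a formal subtorus of the Serre--Tate torus. It has a point over $W(\overline\F_p)$ by smoothness, and $W(\overline\F_p)$ contains no nontrivial $p$-power root of unity. So it contains the origin (see also \cite{SZ}).

We obtain a CM point $x\in\mathcal X^\circ(W(\F_q))$, and $k(x)$ embeds in $W(\F_q)[1/p]$. A point of $X'$ above $x$ rational over $k(x)$ would reduce to an $\F_q$-point above $\bar x$. This would give a fixed point of $\delta$.
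\end{proof}

\begin{lemma}\label{vertical}
Let $k'$ be a number field and $z_0\in\Dc(k')$. Let $O'\to O$ be a geometrically connected finite \'etale cover over $k'$, of degree greater than $1$, of a dense open subset $O\subset\Dc$. Then there is $\gamma\in\Gamma$ such that $\gamma z_0\in O$ and no point of $O'(k')$ lies above $\gamma z_0$.
\end{lemma}
\begin{proof}
Take a large prime $p$ which splits completely in the field of constants of the Galois closure of the cover, and a prime of $k'$ above it. The Lang--Weil estimates are uniform in $p$. Together with Jordan's theorem, they give a point $t\in O(\F_p)$ with no $\F_p$-point above it. By strong approximation, $\Gamma\cap\Spin(V)$ maps onto $\Spin(V)(\F_p)$, and this group is transitive on $\Dc(\F_p)$. Choose $\gamma$ so that $\gamma z_0$ reduces to $t$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proofmain}
Assume (1). Then (a) holds by Lemma \ref{coord}, if $Z$ contains the points where $\Phi$ is not regular. The function $\Phi$ is algebraic over the field generated by the coordinates of $z$ and of $[f]$. After enlarging $Z$ we therefore have $h(\Psi(z))\ll1+h(z)+h([f](z))$. So Proposition \ref{estimates} gives (b), for every $\theta>0$.

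Assume (2). By Proposition \ref{algebraic}, $\Psi$ has finite degree $e$ over $k(\Dc\times X)$. Suppose that $e>1$. Let $O\subset\Dc\times X$ be a dense open subset, disjoint from $Z$, on which the minimal polynomial of $\Psi$ has regular coefficients and invertible discriminant. This polynomial defines a connected finite \'etale cover $O'\to O$ of degree $e$. Condition (a) gives:
\begin{equation}\label{lift}
\hbox{if $z$ is a CM point and $(z,\pi(z))\in O$, then $(z,\pi(z))$ lifts to $O'(k_z)$.}
\end{equation}
There are two cases.

\emph{Case 1: $k(X)$ is algebraically closed in $k(O')$.} Then the generic fiber of $O'\to X$ is geometrically irreducible, and so are the fibers over a dense open subset of $X$. Choose a CM point $z_0$ with $\pi(z_0)$ in this subset. Apply Lemma \ref{vertical} to the fiber over $\pi(z_0)$, with $k'=k_{z_0}$. Since $\pi(\gamma z_0)=\pi(z_0)$, the CM point $\gamma z_0$ contradicts \eqref{lift}.

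\emph{Case 2: $k(X)$ is not algebraically closed in $k(O')$.} After shrinking $O$, the map $O'\to X$ factors through a connected finite \'etale cover $X'\to X^\circ$ of degree greater than $1$, where $X^\circ$ is the image of $O$. Take $x$ as in Lemma \ref{horizontal}. The set $\pi^{-1}(x)$ is Zariski dense in $\Dc$, so it contains a point $z$ with $(z,x)\in O$. By \eqref{lift}, $X'$ has a point above $x$ rational over $k(x)$. This is again a contradiction.

Hence $e=1$, which is (1). \qed

\begin{proof}[Proof of Corollary \ref{fourier}]
Write $\Psi(z)=\Phi(z,\pi(z))$. A sublattice of finite index of the translations lies in the image of $\Gamma$. For $\gamma$ in this sublattice, the identity $\Phi(\gamma z,x)=\Phi(z,x)$ holds on the graph of $\pi$, and so it holds identically. The sublattice is Zariski dense in the group of complex translations, which has an open orbit on $\Dc$. So $\Phi$ does not depend on $z$.
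\end{proof}

\section{Class invariants}\label{ci}

\subsection{Proof of Theorem \ref{classinv}(1)}
By Remark \ref{zeroclass}, the hypotheses of Proposition \ref{criterion} are needed only at the points of $\mathcal C$. Taking $\phi_1=\tau$ and $\phi_2=j$, we see that $\Psi$ is algebraic over $\Q(\tau,j)$.

The Galois group of its minimal polynomial over $\Qb(\mathbb P^1\times Y(M))$ can only get smaller when $M$ is replaced by a multiple. Choose $M\ge3$, divisible by $2r$, for which its order is minimal, and put $M'=2rM$. Enlarge $k$ so that it contains $\zeta_{M'}$, and so that the polynomial and its splitting cover, with all its automorphisms, are defined over $k$.

Suppose that the polynomial has degree greater than $1$. We follow Section \ref{proofmain} with $X=Y(M)$, but now we know \eqref{lift} only for the points of $\mathcal C$. The set $\mathcal C$ is stable under $\Gamma(M)$ and has infinite image in $Y(M)$. So Case 1 is unchanged. In Case 2 we must arrange that the canonical lift comes from $\mathcal C$.

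Put
$$
B_0=\begin{pmatrix}-b_0&-c_0\\a_0&0\end{pmatrix},\qquad\beta=1+M(2B_0+b_0).
$$
Then $\det\beta=1-M^2(b_0^2-4a_0c_0)\equiv1\pmod{M'}$. So $\beta$ defines an element of the Galois group of $Y(M')\to Y(M)$, which is abelian. By the choice of $M$, this cover is linearly disjoint from the Galois closure of $X'$. In the proof of Lemma \ref{horizontal} we may therefore also prescribe the Frobenius element of $\bar x$ in this cover. We require that the Frobenius endomorphism $\mathrm{Fr}$ of the elliptic curve $\bar E$ at $\bar x$ act on $\bar E[M']$ by $\beta$, in a basis lifting the level $M$ structure.

Then $\mathrm{Fr}-1-Mb_0$ kills $\bar E[2M]$. So $(\mathrm{Fr}-1-Mb_0)/2M$ is an endomorphism of $\bar E$, and it acts on $\bar E[r]$ by $B_0$. It lifts to the canonical lift $x$.

Let $\tau\in\HH$ lie above $x$, with primitive equation $a\tau^2+b\tau+c=0$. In the basis $(\tau,1)$, the endomorphism ring is spanned by $1$ and $B_\tau=\left(\begin{smallmatrix}-b&-c\\a&0\end{smallmatrix}\right)$. So $B_0\equiv u+vB_\tau\pmod r$ for some integers $u,v$. The lower right entry gives $u\equiv0$. Since $(a_0,b_0,c_0)$ is primitive, $v$ is a unit modulo $r$. Thus $\tau\in\mathcal C$, and Case 2 leads to the same contradiction as before. \qed

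\begin{proof}[Proof of Corollary \ref{weber}]
We may assume that the limit superior is finite. By Theorem \ref{classical}, the hypothesis of Theorem \ref{classinv}(1) then holds. As in Corollary \ref{fourier}, periodicity shows that $\Psi$ is a rational function on some $X(M)$. One has $h(j(\tau))\to\infty$ as $|d|\to\infty$ \cite{Hab}, so the ratio of heights tends to $\deg\Psi/\deg j$. Abramovich's bound \cite{Abr}, with the eigenvalue bound $975/4096$ of Kim and Sarnak \cite{Kim}, gives
$$
\deg\Psi\ge\frac1{24}\cdot\frac{975}{4096}\deg j=\frac{325}{32768}\deg j.\qedhere
$$
\end{proof}

\subsection{Proof of Theorem \ref{classinv}(2)}

\begin{lemma}\label{approx}
Let $F\subset\C$ be a totally imaginary field of degree $D\ge4$ and discriminant $d_F$, and let $0<\rho\le1$. Every disc of radius $\rho$ in $\C$ contains an integer of $F$ whose absolute values at the other archimedean places are at most
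$$
A=\left(D^D|d_F|\rho^{-2}\right)^{1/(D-2)}.
$$
\end{lemma}
\begin{proof}
Give $\OO_F\subset\C^{D/2}$ the norm $\|y\|^2=2\rho^{-2}|y_1|^2+2A^{-2}\sum_{i>1}|y_i|^2$. The dual lattice is the inverse different, with the reciprocal weights. By the inequality of the arithmetic and geometric means, its nonzero vectors have squared norm at least
$$
D\left(\rho^2A^{D-2}/|d_F|\right)^{2/D}=D^3 .
$$
The covering radius of a lattice of rank $D$, multiplied by the first minimum of its dual, is at most $D/2$ \cite{Ban}. So $\OO_F$ has covering radius less than $1$. Apply this to the point $(y_1,0,\dots,0)$, where $y_1$ is the center of the disc.
\end{proof}

List the CM points of $\HH$ as $\tau_1,\tau_2,\dots$, in order of increasing $B_\nu=\max(|a|,|b|,|c|)$. Then $\nu\asymp B_\nu^3$. For $\mu<\nu$ we have $|\tau_\mu|\le B_\nu$ and, by Liouville's inequality, $|\tau_\nu-\tau_\mu|\ge(2B_\nu)^{-C}$. Every series
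$$
\Psi(z)=\sum_{\nu\ge1}c_\nu\prod_{\mu<\nu}(z-\tau_\mu),\qquad|c_\nu|\le\frac1{\nu!},
$$
is an entire function.

Suppose that $c_1,\dots,c_{\nu-1}$ have been chosen. As $c_\nu$ varies, $\Psi(\tau_\nu)$ fills a disc. It contains two disjoint discs of radius $\rho_\nu\le1$, with $\log(1/\rho_\nu)\ll B_\nu^3\log2B_\nu$. Let $F=\Q(\tau_\nu,j(\tau_\nu))$. If $F$ is quadratic, it is dense in $\C$, and we pick any element of $F$ in each of the two discs. Otherwise we pick one in each by Lemma \ref{approx}. There are thus two choices of $c_\nu$ at every step, and we obtain uncountably many functions with values in the ring class fields.

Let $\tau_\nu$ run through a compact subset of $\HH$. Then $B_\nu\asymp|d|^{1/2}$, the values $\Psi(\tau_\nu)$ are bounded, and $F$ is quadratic only finitely often. The conductor-discriminant formula gives $|d_F|^{1/D}\le|d|^{1/2}$, and Siegel's theorem gives $D\gg_\varepsilon|d|^{1/2-\varepsilon/2}$. Hence
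$$
h(\Psi(\tau_\nu))\le\log A+O(1)\ll\log|d|+\frac{|d|^{3/2}\log|d|}D\ll_\varepsilon|d|^{1+\varepsilon}.
$$
Only countably many functions satisfy the conclusion of part (1). So part (1) fails for every $\theta>1$. \qed

\begin{thebibliography}{BKY12}

\bibitem[Abr96]{Abr} D. Abramovich, \emph{A linear lower bound on the gonality of modular curves}, Internat. Math. Res. Notices (1996), 1005--1011.

\bibitem[Ban93]{Ban} W. Banaszczyk, \emph{New bounds in some transference theorems in the geometry of numbers}, Math. Ann. 296 (1993), 625--635.

\bibitem[BKY12]{BKY} J. H. Bruinier, S. Kudla, T. Yang, \emph{Special values of Green functions at big CM points}, Int. Math. Res. Not. (2012), 1917--1967.

\bibitem[Bom70]{Bom} E. Bombieri, \emph{Algebraic values of meromorphic maps}, Invent. Math. 10 (1970), 267--287.

\bibitem[BS08]{BS} R. Br\"oker, P. Stevenhagen, \emph{Constructing elliptic curves of prime order}, Contemp. Math. 463 (2008), 17--28.

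\bibitem[Cor07]{Cor} P. Corvaja, \emph{Rational fixed points for linear group actions}, Ann. Sc. Norm. Super. Pisa (5) 6 (2007), 561--597.

\bibitem[EK26]{EK} I. Ehrlich, J. Kieffer, \emph{Modular polynomials for genus 0 covers of $X(1)$ have smaller height}, arXiv:2611.37643.

\bibitem[FC90]{FC} G. Faltings, C.-L. Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.

\bibitem[GUY24]{GUY} Z. Gao, E. Ullmo, A. Yafaev, \emph{Bi-$\Qb$-structures on Hermitian symmetric spaces and quadratic relations between CM periods}, preprint, 2024.

\bibitem[GZ85]{GZ} B. Gross, D. Zagier, \emph{On singular moduli}, J. Reine Angew. Math. 355 (1985), 191--220.

\bibitem[Hab15]{Hab} P. Habegger, \emph{Singular moduli that are algebraic units}, Algebra Number Theory 9 (2015), 1515--1524.

\bibitem[HP12]{HP} P. Habegger, J. Pila, \emph{Some unlikely intersections beyond Andr\'e--Oort}, Compos. Math. 148 (2012), 1--27.

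\bibitem[Kim03]{Kim} H. Kim, \emph{Functoriality for the exterior square of $\GL_4$ and the symmetric fourth of $\GL_2$}, with Appendix 2 by H. Kim and P. Sarnak, J. Amer. Math. Soc. 16 (2003), 139--183.

\bibitem[LY20]{LY} Y. Li, T. Yang, \emph{On a conjecture of Yui and Zagier}, Algebra Number Theory 14 (2020), 2197--2238.

\bibitem[MP16]{MP} K. Madapusi Pera, \emph{Integral canonical models for spin Shimura varieties}, Compos. Math. 152 (2016), 769--824.

\bibitem[Noo96]{Noot} R. Noot, \emph{Models of Shimura varieties in mixed characteristic}, J. Algebraic Geom. 5 (1996), 187--207.

\bibitem[P\'ol15]{Pol} G. P\'olya, \emph{\"Uber ganzwertige ganze Funktionen}, Rend. Circ. Mat. Palermo 40 (1915), 1--16.

\bibitem[Ser65]{Ser} J.-P. Serre, \emph{Zeta and $L$ functions}, in: Arithmetical Algebraic Geometry, Harper \& Row, 1965, 82--92.

\bibitem[Shi77]{Shi} G. Shimura, \emph{On the derivatives of theta functions and modular forms}, Duke Math. J. 44 (1977), 365--387.

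\bibitem[Sil92]{Sil} A. Silverberg, \emph{Fields of definition for homomorphisms of abelian varieties}, J. Pure Appl. Algebra 77 (1992), 253--262.

\bibitem[St\"a95]{Sta} P. St\"ackel, \emph{Ueber arithmetische Eigenschaften analytischer Functionen}, Math. Ann. 46 (1895), 513--520.

\bibitem[SW95]{SW} H. Shiga, J. Wolfart, \emph{Criteria for complex multiplication and transcendence properties of automorphic functions}, J. Reine Angew. Math. 463 (1995), 1--25.

\bibitem[SZ21]{SZ} A. N. Shankar, R. Zhou, \emph{Serre--Tate theory for Shimura varieties of Hodge type}, Math. Z. 297 (2021), 1249--1271.

\bibitem[Wal78]{Wal} M. Waldschmidt, \emph{P\'olya's theorem by Schneider's method}, Acta Math. Acad. Sci. Hungar. 31 (1978), 21--25.

\bibitem[YY19]{YY} T. Yang, H. Yin, \emph{Difference of modular functions and their CM value factorization}, Trans. Amer. Math. Soc. 371 (2019), 3451--3482.

\bibitem[YZ97]{YZ} N. Yui, D. Zagier, \emph{On the singular values of Weber modular functions}, Math. Comp. 66 (1997), 1645--1662.

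\bibitem[Zan10]{Zan} U. Zannier, \emph{Hilbert irreducibility above algebraic groups}, Duke Math. J. 153 (2010), 397--425.

\end{thebibliography}

\end{document}
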